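\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{Universal $F$-free graphs and the blocks of $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A countable $F$-free graph is called universal if it contains every countable $F$-free graph. Deciding which finite connected graphs $F$ admit a universal graph is a long-standing problem. We prove that if $F$ admits one, then every block of $F$ is complete. This confirms the Solidity Conjecture of Cherlin and Shelah.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $F$ be a finite connected graph. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$, and a countable $F$-free graph is \emph{universal} if it contains every countable $F$-free graph as a subgraph. Subgraphs need not be induced, so a negative result about universal graphs also applies to the induced version of universality. The study of such graphs goes back to Rado \cite{rado}, who constructed a countable graph containing all countable graphs (see \cite{cherlin} for a survey).

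Universal $F$-free graphs are known to exist for only a few kinds of $F$. Examples include complete graphs \cite{henson}, paths \cite{kmp}, and the bowtie, which consists of two triangles sharing a vertex \cite{komjath}. Further examples, and a general theory based on algebraic closure, are due to Cherlin, Shelah and Shi \cite{css}. For trees the answer is known: by a theorem of Cherlin and Shelah \cite{cs-tree}, together with the constructions in \cite{kmp,ct}, a finite tree admits a universal graph if and only if it is a path or a \emph{near-path}, that is, a path with one extra pendant edge.

In the other direction, Hajnal and Pach \cite{hajnal-pach} showed that there is no universal $C_4$-free graph. The same was later proved for all complete bipartite graphs containing a cycle \cite{komjath-pach} and for longer cycles \cite{cherlin-komjath}. F\"uredi and Komj\'ath \cite{furedi-komjath} unified these results by showing that a $2$-connected graph admits a universal graph only if it is complete.

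Recall that a \emph{block} of a graph is a bridge or a maximal $2$-connected subgraph. Cherlin and Shelah \cite{cs-tree,cs-path} conjectured that the theorem of F\"uredi and Komj\'ath holds for each block separately: if $F$ admits a universal graph, then all its blocks are complete. This is known as the \emph{Solidity Conjecture}. In \cite{cs-path} they proved it when the blocks of $F$ are arranged in a path, and to our knowledge this is the latest progress on it. We prove the conjecture in full.

\begin{thm}\label{thm:main}
Let $F$ be a finite connected graph with a block that is not complete. Then there is no countable universal $F$-free graph.
\end{thm}

A connected triangle-free graph whose blocks are complete is a tree. Combining Theorem~\ref{thm:main} with the result on trees quoted above, we can therefore answer the existence question for all triangle-free graphs, and in particular for all bipartite ones.

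\begin{cor}\label{cor:triangle-free}
Let $F$ be a finite connected triangle-free graph with at least one edge. Then there is a countable universal $F$-free graph if and only if $F$ is a path or a near-path.
\end{cor}

Our approach comes from finite extremal graph theory, namely from Letzter's proof \cite{letzter} that the maximum number of copies of a graph $H$ in an $n$-vertex graph with a forbidden tree has the order of an integer power of $n$. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:conc} discusses some extensions and open problems.

\section{The proof}\label{sec:proof}

Throughout this section $F$ is a finite connected graph and $B$ is a block of $F$ that is not complete. Thus $B$ is $2$-connected and has at least four vertices. We write $|G|$ for the number of vertices of a graph $G$, and an \emph{embedding} is an injective map that sends edges to edges.

We shall prove a more precise form of Theorem~\ref{thm:main}, which describes the graphs that fail to embed and also has a finite version. Two definitions are needed to state it.

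\begin{defn}\label{defn:branch}
For $v\in V(B)$, the \emph{branch} $F_v$ is the component containing $v$ in the graph obtained from $F$ by deleting the edges of $B$. We call $v$ the \emph{root} of $F_v$.
\end{defn}

Since $B$ is a block, the branches partition $V(F)$.

\begin{defn}\label{defn:decoration}
Given a graph $S$, let $S^+$ be obtained as follows. For every $s\in V(S)$ and every $v\in V(B)$, take a new copy of $F_v$ and identify its root with $s$.
\end{defn}

For example, suppose that $F$ consists of a $4$-cycle $B$, a $K_5$ attached at one vertex of $B$, and a pendant edge attached at another. Then $S^+$ is obtained by attaching one $K_5$ and one pendant edge at each vertex of $S$.

\begin{thm}\label{thm:explicit}
There are constants $d$ and $c>0$, depending only on $F$, such that the following holds for every countable $F$-free graph $\Gamma$.
\begin{enumerate}
\item[\rm (i)] There is a countable graph $S$, of maximum degree at most $d$, such that $S^+$ is $F$-free and does not embed in $\Gamma$.
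\item[\rm (ii)] If $m$ is an even integer that is sufficiently large in terms of $F$, and $|\Gamma|<m^{cm}$, then $S$ can be chosen to have $m$ vertices.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is a consequence of part (i).

Let us explain how the proof relates to earlier work. F\"uredi and Komj\'ath \cite{furedi-komjath} use a sparse system of cliques of order $|B|-1$, in which each new vertex completes a clique on older ones. When $F=B$, the image of the new vertex in an $F$-free graph is determined by the images of the older ones, so the whole system is rigid. We use a system of the same kind. When $F\neq B$, pieces of $F$ have to be attached to the cliques, as is done in \cite{cs-path}, and here two requirements compete. If too much is attached, a copy of $F$ may appear in which $B$ lies inside another block. If too little is attached, the pieces belonging to two different embeddings may overlap, and rigidity is lost.

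We attach exactly one copy of each branch at each vertex, and show that this never creates a copy of $F$. We then replace rigidity by the counting argument of \cite{letzter}. There, the host graph is labelled at random so that copies of $H$ can only meet in corresponding vertices, a device that goes back to Erd\H{o}s and Kleitman \cite{erdos-kleitman}. If there are many ways to extend a partial copy, then several copies can be glued to form the forbidden graph. If there are few, then the copies can be counted by placing a small set of vertices and following the extensions from it. (The bounded case is closely related to the algebraic closure of \cite{css}.) In our setting this shows that, once a fixed number of vertices have been placed, a system on $m$ vertices has only exponentially many possible images. As there are superexponentially many ways to add further cliques to the system, one of them destroys all these images.

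\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Write $b=|B|$. We begin by showing that the attached branches cannot create a copy of $F$.

\begin{claim}\label{claim:free}
If $S$ is $B$-free, then $S^+$ is $F$-free.
\end{claim}

\begin{proof}
We may assume that $S$ is finite. Write $G=S^+$. Every block of $G$ is a block of $S$ or a block of an attached copy of a branch, and an embedding of $F$ in $G$ sends each block of $F$ into a single block of $G$.

Suppose that $\phi_0$ is an embedding of $F$ in $G$. As $S$ is $B$-free, $\phi_0(B)$ lies in an attached copy of $F_a$, for some $a\in V(B)$. We identify this copy with $F_a$ itself and call it $A$. So $A$ is an induced subgraph of both $F$ and $G$, and in both graphs $a$ is the only vertex of $A$ that can have neighbours outside $A$. In particular, the blocks of $A$ are blocks of $F$ and of $G$.

In the rest of this proof, an embedding is an embedding of $F$ in $G$ unless stated otherwise. We say that $\phi$ \emph{fixes} a vertex $x$ of $A$ if $\phi(x)=x$, and that it \emph{fixes} a block $Z$ of $A$ if $\phi(V(Z))=V(Z)$. The plan is to find something that is fixed, and then to move it towards $a$.

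\medskip\noindent
\emph{Step 1: $\phi_0$ fixes a vertex or a block of $A$.}

Let $T$ be the tree whose nodes are the vertices and the blocks of $A$, where each block is joined to the vertices it contains. Define a map $\psi$ from the nodes of $T$ to themselves as follows. For a vertex $x$, let $\psi(x)=\phi_0(x)$ if $\phi_0(x)\in V(A)$, and let $\psi(x)=a$ otherwise. For a block $Z$, let $\psi(Z)$ be the block of $G$ containing $\phi_0(Z)$ if that is a block of $A$, and let $\psi(Z)=a$ otherwise. A block of $G$ that is not a block of $A$ meets $A$ in at most the vertex $a$. Hence $\psi$ sends adjacent nodes to adjacent or equal nodes.

It follows that $T\supseteq\psi(T)\supseteq\psi^2(T)\supseteq\ldots$ is a sequence of subtrees. It stabilises at a subtree on which $\psi$ is an automorphism, and so $\psi$ maps the central node or central edge of this subtree to itself. It cannot swap the ends of an edge, because it sends vertices of $A$ to vertices of $A$. Thus $\psi$ has a fixed node. If this node is not $a$, then it is fixed by $\phi_0$, by the definition of $\psi$. If it is $a$, then the same is true, because $\phi_0(a)\in\phi_0(V(B))\subseteq V(A)$.

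\medskip\noindent
\emph{Step 2: if some embedding fixes a block $Z$ of $A$, then some embedding fixes the vertex $t$ of $Z$ that is closest to $a$.}

Suppose that $\phi$ fixes $Z$. For $x\in V(Z)$, let $F^x$ and $G^x$ be the components containing $x$ after the edges of $Z$ are deleted from $F$ and from $G$, respectively. The graphs $F^x$ partition $V(F)$, the graphs $G^x$ are pairwise disjoint, and $F^x=G^x\subseteq A$ whenever $x\neq t$.

Since $\phi$ permutes the vertices of $Z$, it also permutes its edges, and so it embeds $F^x$ in $G^{\phi(x)}$ for every $x\in V(Z)$. Let $k\ge1$ be minimal such that $\phi^k(t)=t$. For $0<i<k$ we have $G^{\phi^i(t)}=F^{\phi^i(t)}$, so $\phi^k$ is defined on $F^t$ and embeds it in $G^t$. The map that equals $\phi^k$ on $F^t$ and is the identity on the rest of $F$ is an embedding that fixes $t$.

\medskip
For $x\in V(A)$, let $D_x$ be the vertex set of the component of $F-x$ that contains $V(B)\setminus\{x\}$, and let $R_x=V(F)\setminus(D_x\cup\{x\})$. Then $R_x\subseteq V(A)$, and $R_x$ is a union of components of $G-x$ as well as of $F-x$.

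\medskip\noindent
\emph{Step 3: if some embedding fixes $x$, then some embedding fixes $x$ and maps $D_x$ to a set disjoint from $R_x$.}

We iterate the embedding, as in the proof of the Cantor--Bernstein theorem. Suppose that $\phi$ fixes $x$. The set $\phi(D_x)$ is connected in $G-x$, so it is contained in $R_x$ or disjoint from it. In the former case it is a connected set in $F-x$, and we may apply $\phi$ to it again. We continue as long as the image lies in $R_x$.

The images that lie in $R_x$ are pairwise disjoint. Indeed, if $\phi^i(D_x)$ and $\phi^j(D_x)$ were two of them that meet, with $i<j$, then by injectivity $D_x$ would meet $\phi^{j-i}(D_x)\subseteq R_x$. As $R_x$ is finite, there is a $k\ge1$ for which $\phi^k(D_x)$ is defined and disjoint from $R_x$. The map that equals $\phi^k$ on $D_x\cup\{x\}$ and is the identity on $R_x$ is the required embedding.

\medskip
By Steps 1 and 2, some vertex $x$ of $A$ is fixed by some embedding. Choose such an $x$ as close to $a$ as possible, and let $\phi$ be the embedding given by Step 3.

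Suppose first that $x\neq a$. Exactly one block $Z$ of $A$ contains $x$ and meets $D_x$, and every other block of $G$ containing $x$ lies in $R_x\cup\{x\}$. Since $V(Z)\subseteq D_x\cup\{x\}$, the image $\phi(Z)$ contains $x$ and avoids $R_x$. It therefore lies in $Z$, which means that $\phi$ fixes $Z$. By Step 2, some embedding fixes the vertex of $Z$ closest to $a$. This vertex is not $x$, as $x$ does not separate $Z-x$ from $a$. This contradicts the choice of $x$.

Hence $x=a$, so $D_x=V(F)\setminus V(A)$ and $R_x=V(A)\setminus\{a\}$. Now $\phi(B)$ contains $a$ and lies in a single block of $G$, which is neither a block of $S$ nor a block of $A$. So $\phi(B)$ lies in the copy of $F_w$ attached at $a$, for some $w\in V(B)\setminus\{a\}$. The set $\phi(D_a)$ is connected in $G-a$ and meets this copy, so it lies among the $|F_w|-1$ non-root vertices of the copy. This is impossible, because $V(F_w)\subseteq D_a$.
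\end{proof}

Now fix a countable $F$-free graph $\Gamma$, which we may assume is non-empty. Let $H=(K_{b-1})^+$, and denote the vertices of the clique $K_{b-1}$ by $p_1,\ldots,p_{b-2},q$. Put $h=|H|$ and $L=h^h$. For a sequence $\x=(x_1,\ldots,x_{b-2})$ of vertices of $\Gamma$, let $Y(\x)$ be the set of vertices $y$ for which some embedding of $H$ in $\Gamma$ sends $(p_1,\ldots,p_{b-2},q)$ to $(x_1,\ldots,x_{b-2},y)$. The next claim is the only place where we use that $B$ is not complete.

\begin{claim}\label{claim:bounded}
$|Y(\x)|\le L$ for every $\x$.
\end{claim}

\begin{proof}
Suppose not. Choose $L+1$ embeddings of $H$ in $\Gamma$ that send $(p_1,\ldots,p_{b-2})$ to $\x$ and send $q$ to distinct vertices. Give each vertex in the union of their images a label from $V(H)$, uniformly and independently at random. Call an embedding $f$ \emph{faithful} if $f(z)$ has label $z$ for every $z\in V(H)$. Each of our embeddings is faithful with probability $1/L$, so the expected number of faithful ones exceeds $1$. Fix a labelling for which two of them, $f_1$ and $f_2$, are faithful.

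Let $u$ and $v$ be non-adjacent vertices of $B$, and let $w_1,\ldots,w_{b-2}$ be its other vertices. Define $\sigma:V(F)\to V(H)$ by sending $F_{w_i}$ to its copy attached at $p_i$, for each $i$, and sending $F_u$ and $F_v$ to their copies attached at $q$. Then $\sigma$ sends edges to edges, and $u$ and $v$ are the only two vertices with the same image. Define $g:V(F)\to V(\Gamma)$ by
\[
g(z)=\begin{cases} f_2(\sigma(z)) & \text{if } z\in V(F_v),\\ f_1(\sigma(z)) & \text{otherwise.}\end{cases}
\]
The vertex $g(z)$ has label $\sigma(z)$, and $g(u)=f_1(q)\neq f_2(q)=g(v)$, so $g$ is injective. It clearly preserves the edges inside $F_v$ and the edges disjoint from $F_v$. Every other edge of $F$ has the form $vw_i$, and is sent to $f_2(q)f_1(p_i)=f_2(q)f_2(p_i)$, which is an edge of $\Gamma$. So $g$ embeds $F$ in $\Gamma$, a contradiction.
\end{proof}

We turn to the construction of $S$. Put $d=5b^2$ and $r=4bd^b$, and start with $r$ isolated vertices, which we call the \emph{sources}. A vertex of the current graph is \emph{light} if its degree is at most $4b^2$, and two vertices are \emph{far} if their distance is at least $b$ (possibly infinite). A \emph{move} consists of choosing pairwise far light vertices $x_1,\ldots,x_{b-2}$ and a further vertex $y$, and adding all edges between these $b-1$ vertices. We allow two kinds of move.
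\begin{itemize}
\item In a \emph{growing} move, $y$ is a new vertex.
\item In a \emph{closing} move, $y$ is an existing light vertex that is far from all of $x_1,\ldots,x_{b-2}$.
\end{itemize}

\begin{claim}\label{claim:moves}
Let $S$ be obtained from the sources by finitely many moves. Then the following hold.
\begin{enumerate}
\item[\rm (i)] $S$ is $B$-free and has maximum degree at most $d$.
\item[\rm (ii)] If at most $2|S|$ moves were made, then $S$ has $b-2$ pairwise far light vertices, and at least $|S|/4$ light vertices are far from all of them.
\end{enumerate}
\end{claim}

\begin{proof}
A move increases only the degrees of light or new vertices, and by less than $b$. So the maximum degree is at most $4b^2+b\le d$.

Suppose that a move, made on a set $Q$ of $b-1$ vertices, creates a new copy of $B$. This copy has at least two vertices in $Q$ and at least one outside $Q$. As $B$ is $2$-connected, Menger's theorem gives a path in the copy that joins two distinct vertices of $Q$, has an internal vertex, and has no internal vertex in $Q$. This path has length at most $b-1$, and all its edges were present before the move. That is impossible, since before the move the vertices of $Q$ were pairwise far (we regard a new vertex as isolated). This proves (i).

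For (ii), note that a move increases the sum of the degrees by less than $b^2$. So the average degree of $S$ is less than $2b^2$, and at least $|S|/2$ vertices are light. For any vertex, at most $1+d+\ldots+d^{b-1}\le d^b$ vertices are not far from it. Hence, given any $b-2$ or fewer vertices, the number of light vertices that are far from all of them is at least
\[
|S|/2-bd^b\ge |S|/4,
\]
where we used $|S|\ge r$. We can therefore choose the vertices one at a time.
\end{proof}

Suppose that $S$ has been obtained by finitely many moves. Call an injective map $\phi:V(S)\to V(\Gamma)$ \emph{valid} if
\begin{equation}\label{eq:valid}
\phi(y)\in Y\big(\phi(x_1),\ldots,\phi(x_{b-2})\big)
\end{equation}
for every move $(x_1,\ldots,x_{b-2},y)$ made so far. The clique added in a move, together with the branches attached to it, is a copy of $H$ in $S^+$. So every embedding of $S^+$ in $\Gamma$ restricts to a valid map. By a \emph{placement} we mean a map from the set of sources to $V(\Gamma)$.

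\begin{claim}\label{claim:count}
Let $m$ be even, and suppose that $S$ has $m$ vertices and was obtained by at most $3m/2$ moves. Let $P$ be a finite set of placements. Then we can make $m/2$ further closing moves, after which the number of valid maps that extend a member of $P$ is at most
\[
|P|\left(\frac{4L^3}{m}\right)^{m/2}.
\]
\end{claim}

\begin{proof}
Every vertex other than a source was created by a growing move. By \eqref{eq:valid} and Claim~\ref{claim:bounded}, its image under a valid map has at most $L$ possibilities, given the images of the earlier vertices. So at the start at most $|P|L^m$ valid maps extend a member of $P$.

We make the closing moves one by one, noting that the total number of moves never exceeds $2m$. Let $\Phi$ be the current set of valid maps that extend a member of $P$. By Claim~\ref{claim:moves}, we can fix $x_1,\ldots,x_{b-2}$ so that at least $m/4$ choices of $y$ give a closing move. Each $\phi\in\Phi$ is injective, so by Claim~\ref{claim:bounded} it satisfies \eqref{eq:valid} for at most $L$ of these choices. By averaging, there is a choice of $y$ for which at most $(4L/m)|\Phi|$ members of $\Phi$ remain valid, and we make this move. After $m/2$ such moves, at most $|P|L^m(4L/m)^{m/2}$ maps are left.
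\end{proof}

We can now prove both parts of the theorem. For (ii), put $c=1/(4r)$, let $m\ge\max\{r,16L^6\}$ be even, and suppose that $|\Gamma|<m^{cm}$. Make growing moves until there are $m$ vertices, which is possible by Claim~\ref{claim:moves}. Then apply Claim~\ref{claim:count}, with $P$ being the set of all placements. We have $|P|=|\Gamma|^r<m^{m/4}$ and $(4L^3/m)^{m/2}\le m^{-m/4}$, so the resulting graph $S$ has no valid map. Hence $S^+$ does not embed in $\Gamma$. By Claims~\ref{claim:free} and~\ref{claim:moves}, $S^+$ is $F$-free and $S$ has maximum degree at most $d$.

For (i), list all placements as $\pi_1,\pi_2,\ldots$, with repetitions if there are only finitely many. Let $m_i=2^i\max\{r,4L^3\}$. We construct $S$ in stages. In stage $i$ we make growing moves until there are $m_i$ vertices, and then apply Claim~\ref{claim:count} with $P=\{\pi_i\}$.

Let us check that this is possible. The number of growing moves is always less than the number of vertices. Before stage $i\ge2$ there are $m_{i-1}$ vertices, and the number of closing moves made is
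\[
(m_1+\ldots+m_{i-1})/2<m_{i-1}=m_i/2.
\]
Thus Claim~\ref{claim:moves}~(ii) applies throughout the growing moves of stage $i$, and at most $3m_i/2$ moves have been made when they end. The same clearly holds in stage $1$. As $m_i>4L^3$, at the end of stage $i$ no valid map extends $\pi_i$.

Let $S$ be the union of the graphs from all stages. It is countable and $B$-free and has maximum degree at most $d$, and $S^+$ is $F$-free by Claim~\ref{claim:free}. An embedding of $S^+$ in $\Gamma$ would extend $\pi_i$ for some $i$. Its restriction to the graph at the end of stage $i$ would then be a valid map extending $\pi_i$, and there is no such map. So $S^+$ does not embed in $\Gamma$, which completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that a single incomplete block in $F$ rules out a universal $F$-free graph, wherever that block lies. The obstruction is already present among finite graphs of bounded degree. Indeed, put $\Delta=d+|F|$. The graph $S^+$ in Theorem~\ref{thm:explicit}~(ii) has at most $m|F|$ vertices and maximum degree at most $\Delta$. Consequently, an $F$-free graph that contains all $n$-vertex $F$-free graphs of maximum degree at most $\Delta$ must have $n^{\Omega(n)}$ vertices. This is best possible up to the constant in the exponent, since the disjoint union of all these graphs has $n^{O(n)}$ vertices.

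The proof also applies to hypergraphs. Let $\mathcal{F}$ be a finite $k$-uniform hypergraph, and suppose that the graph $F$ of pairs covered by its edges is connected and has an incomplete block. Replace $S^+$ and $H$ by the hypergraphs formed by their $k$-cliques. The first of these is $\mathcal{F}$-free by Claim~\ref{claim:free}. Claim~\ref{claim:bounded} still holds, because every edge of $\mathcal{F}$ is a clique of $F$, and on each clique of $F$ the map $g$ agrees with $f_1\circ\sigma$ or with $f_2\circ\sigma$. The rest of the argument is unchanged, so there is no countable universal $\mathcal{F}$-free hypergraph.

The converse of Theorem~\ref{thm:main} is false, as the star $K_{1,4}$ shows. It remains to determine which graphs with complete blocks admit a universal graph. Cherlin and Shelah \cite{cs-tree,cs-path} expect the blocks of such a graph to be arranged in an essentially path-like way. Even for two cliques sharing a vertex, the answer depends on their orders \cite{ct}. See \cite{cherlin} for the corresponding problem with finitely many forbidden subgraphs, and for the question of whether it is decidable.

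\end{document}
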